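# Almost linear kernels for generalized covering: all parameters, dense classes, and the exact range for packing

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix integers $p,r\ge0$ and a nonempty finite family $\mathcal F$ of graphs, each with between $1$ and $d$ vertices. For a graph $G$ and $A\subseteq V(G)$, a *copy in $A$* is a set $X\subseteq A$ such that $G^p[X]$ is isomorphic to a member of $\mathcal F$.

- $\gamma(G,A)$ is the least size of a set $D\subseteq V(G)$ such that $N_G^r[D]$ meets every copy in $A$.
- $\alpha(G,A)$ is the largest number of copies in $A$ at pairwise distance greater than $r$ in $G$.

We omit $A$ when $A=V(G)$. The problems **$(p,r,\mathcal F)$-Covering** and **$(p,r,\mathcal F)$-Packing** ask whether $\gamma(G)\le k$ and whether $\alpha(G)\ge k$, where $k\geq1$. In their *annotated* versions, $A$ is part of the input.

A graph class is *monadically dependent* if no first-order transduction produces all graphs from it. Examples are nowhere dense classes, monadically stable classes, and classes of bounded twin-width.

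A *semi-ladder of order $\ell$* in a relation $R$ consists of $u_1,v_1,\dots,u_\ell,v_\ell$ such that $R(u_i,v_j)$ holds for $i<j$ and fails for $i=j$. A class is *$r$-semi-ladder-free* if the relation $\operatorname{dist}(u,v)\le r$ has semi-ladders of bounded order in its graphs. Every class is $0$-semi-ladder-free. Nowhere dense classes, their fixed powers, and map graphs are monadically dependent, and they are $r$-semi-ladder-free for every $r$ [11].

### Previous results

Ahn, Kim and Kwon [1] gave kernels with $O(k^{1+\varepsilon})$ vertices on nowhere dense classes, for both the plain and the annotated problems. They require the members of $\mathcal F$ to be connected, and

$$p\le 2r+1\ \text{ for Covering},\qquad p\le2\lfloor r/2\rfloor+1\ \text{ for Packing}.$$

This extends the kernels for distance-$r$ domination [6, 10] and independence [14]. To my knowledge, it is the best previous result for these problems on nowhere dense classes.

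Beyond nowhere dense classes, Dreier, Mählmann, Mouawad, Siebertz and Vigny [8] gave a polynomial kernel for Dominating Set on monadically stable classes that exclude a semi-induced co-matching. On general graphs, $\mathcal F$-Free Vertex Deletion reduces to $d$-Hitting Set, which has a kernel with $O(k^{d-1})$ elements [2].

### New results

Throughout, $\varepsilon>0$ is arbitrary. Constants and polynomial running times depend on the class and on $p,r,\mathcal F,\varepsilon$.

**Theorem 1 (Covering).** Let $p,r,\mathcal F$ be arbitrary, and let $\mathcal C$ be monadically dependent and $r$-semi-ladder-free.

**(a)** Given $G\in\mathcal C$ and $A\subseteq V(G)$, one can compute in polynomial time sets $Y\subseteq V(G)$ and $Z\subseteq A\cap Y$ with
$$\gamma(G[Y],Z)=\gamma(G,A),\qquad |Y|=O(\gamma(G,A)^{1+\varepsilon}).$$

**(b)** Suppose the members of $\mathcal F$ are connected. Given $G\in\mathcal C$ and $k$, one can in polynomial time either conclude that $\gamma(G)>k$, or compute an equivalent plain instance $(G',k')$ with $|V(G')|+k'=O(k^{1+\varepsilon})$. If $p\le2r+1$, one can take $k'=k+1$.

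Thus the restriction on $p$ in [1, Theorem 1.1] is unnecessary, and the class may be dense. For the annotated problem, connectivity is unnecessary too.

Theorem 1 improves the Dominating Set kernel of [8] from polynomial to almost linear, since the classes considered there are $1$-semi-ladder-free by Ramsey's theorem. It also applies to powers of nowhere dense graphs and to map graphs when no root or planar witness is supplied, a setting raised in [1]. The semi-ladder hypothesis cannot simply be dropped: Dominating Set has no polynomial kernel on graphs of twin-width at most $4$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [4].

**Theorem 2 (Packing).** Let $r=0$, let $p,\mathcal F$ be arbitrary, and let $\mathcal C$ be monadically dependent. Given $G\in\mathcal C$, $A$ and $k$, one can compute in polynomial time $Y\subseteq V(G)$ and $Z\subseteq A\cap Y$ such that $|Y|=O(k^{1+\varepsilon})$ and
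$$\alpha(G[Y],Z)\ge k\iff\alpha(G,A)\ge k.$$

For $(p,r)=(1,0)$, both Theorem 1(a) and Theorem 2 allow us to output just $G[Z]$. So *for every finite $\mathcal F$, both $\mathcal F$-Free Vertex Deletion and Induced $\mathcal F$-Packing have almost linear kernels on every monadically dependent class.*

**Theorem 3 (Lower bound).** Let $r\ge1$, $p\ge2\lfloor r/2\rfloor+2$ and $q\ge1$. There is a finite family $\mathcal F$ of connected graphs such that $(p,r,\mathcal F)$-Packing on $K_{q+7}$-minor-free graphs has no polynomial-time compression to $O(k^{q-\varepsilon})$ bits, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

A graph on $m$ vertices takes $O(m^2)$ bits. Hence, under this complexity assumption, Theorems 2 and 3 and [1] give a dichotomy. *Annotated Packing has almost linear kernels for all finite families of connected graphs on all nowhere dense classes if and only if $r=0$ or $p\le2\lfloor r/2\rfloor+1$.*

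As in [1], kernel size counts vertices, and $G'$ need not belong to $\mathcal C$. I do not obtain strictly linear kernels on bounded expansion classes in the new parameter ranges. For $p\ge2$, the output of Theorem 2 is annotated.

### Method

We encode an instance as a monotone formula of constant depth in which every element occurs rarely. We then kernelize such formulas by an iteration that reduces an error term polynomially in each round. The only structural result we use is almost linear neighborhood complexity [7]. The same result underlies the recent merge-width decompositions of [9], which we do not need.

## 2. Kernels for sparse formulas

A *formula* over a set $U$ of size $N$ is a rooted tree whose leaves all have the same depth. Each level of inner nodes consists entirely of AND nodes or entirely of OR nodes. Each leaf $g$ has a nonempty *support* $S(g)\subseteq U$. The support of an inner node is the union of the supports of its children.

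A set $D\subseteq U$ satisfies a leaf if it meets its support, and satisfaction extends to inner nodes as usual. For a set $\mathcal G$ of nodes, $\tau(\mathcal G)$ is the least size of a set satisfying all of them. We write $\tau$ for this value at the root.

For an integer $\Delta\ge2$, the formula is *$\Delta$-sparse* if:

- **(S1)** each element lies in the supports of at most $\Delta$ nodes;
- **(S2)** each OR node has at most $\Delta$ children;
- **(S3)** among any $m$ nodes, at most $\Delta m$ ordered pairs, equal pairs included, have intersecting supports.

**Lemma 4.** For all $H$ and $\eta>0$ there is $c$ with the following property. Given a $\Delta$-sparse formula of depth at most $H$, one can compute in polynomial time at most $\Delta^cN^\eta\tau$ leaves whose supports together contain every minimum satisfying set.

*Proof.* Let $w(g)=1$ at leaves. Extend $w$ by taking sums at AND nodes and minima at OR nodes. To satisfy $g$ it suffices to satisfy $w(g)$ suitable leaves, and any set satisfying $g$ satisfies at least $w(g)$ leaves below it. By (S1),
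$$\tau(\{g\})\le w(g)\le\Delta|D\cap S(g)|\qquad\text{whenever $D$ satisfies $g$.}\tag{1}$$

Given a set $\mathcal Z$ of leaves, match as many elements of $D$ as possible to distinct leaves of $\mathcal Z$ whose supports contain them. Let $e(D,\mathcal Z)$ be the number of unmatched elements.

**Claim.** For all $j,\eta$ there is $c$ such that the following holds. Given a set $\mathcal G$ of nodes of height $j$ and total weight $W$, one can compute a set $\mathcal Z$ of at most $\Delta^cN^\eta W$ leaves with
$$e(D,\mathcal Z)\le2^j\bigl(|D|-\tau(\mathcal G')\bigr)$$
for every $\mathcal G'\subseteq\mathcal G$ and every $D$ satisfying $\mathcal G'$.

Applied to the root, the claim and (1) prove the lemma. We prove the claim by induction on $j$, for all $\eta$ simultaneously.

For $j=0$ take $\mathcal Z=\mathcal G$. Consider an inclusion-minimal subset of $D$ satisfying $\mathcal G'$. Each of its elements is its only element in the support of some leaf of $\mathcal G'$. So at least $\tau(\mathcal G')$ elements can be matched.

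At an AND level, apply induction to all children of nodes in $\mathcal G$. Their total weight is $W$.

At an OR level, put $t=\lceil2/\eta\rceil$, $\lambda=2^j\Delta N^{\eta/2}$ and $\mathcal Z_0=\emptyset$. Suppose $\mathcal Z_i$ has been computed. For a child $g'$ of $g\in\mathcal G$, let $a_i(g')$ count the leaves of $\mathcal Z_i$ whose supports meet $S(g')$. Call $g'$ *cheap* if
$$w(g')\le\Delta\bigl(a_i(g')+\lambda w(g)\bigr).$$
Obtain $\mathcal Z_{i+1}$ by applying induction, with exponent $\eta/(2t)$, to the set of cheap children. Output $\mathcal Z_t$.

*Size.* There are at most $\Delta W$ children, so (S3) gives $\sum a_i(g')\le\Delta(\Delta W+|\mathcal Z_i|)$. With $c'$ the inductive constant, this yields
$$|\mathcal Z_{i+1}|\le\Delta^{c'+2}N^{\eta/(2t)}\bigl(|\mathcal Z_i|+(\Delta+\lambda)W\bigr).$$
Hence $|\mathcal Z_t|\le t\Delta^{(c'+2)t}N^{\eta/2}(\Delta+\lambda)W\le\Delta^cN^\eta W$ for a suitable $c$.

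*Error.* Fix $\mathcal G'$ and $D$. Put $\sigma=|D|-\tau(\mathcal G')$ and $e_i=e(D,\mathcal Z_i)$. Let $D_i$ be the set of $e_i$ elements left unmatched by a maximum matching.

For each $g\in\mathcal G'$ choose a child $g'$ satisfied by $D$. By (1),
$$w(g')\le\Delta\bigl(a_i(g')+|D_i\cap S(g')|\bigr).$$
If $g'$ is not cheap, it follows that $\lambda w(g)<|D_i\cap S(g')|$. By (S1), such nodes $g$ have total weight at most $\Delta e_i/\lambda$.

So the set $\mathcal K$ of chosen cheap children satisfies $\tau(\mathcal G')\le\tau(\mathcal K)+\Delta e_i/\lambda$. Induction gives
$$e_{i+1}\le2^{j-1}\bigl(|D|-\tau(\mathcal K)\bigr)\le2^{j-1}\sigma+\frac{e_i}{2N^{\eta/2}}.$$
Since $e_0\le N$, we get $e_t\le2^j\sigma+\frac12$. Integrality finishes the proof. ∎

For packing, suppose that leaf supports are singletons and that the children of each OR node have disjoint supports. Define *pieces* recursively:

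- the only piece of a leaf is its support;
- a piece of an AND node is a piece of any one child;
- a piece of an OR node is a union of one piece of each child.

Call such a formula *$d$-decomposable* if all pieces have at most $d$ elements. For fixed $d$, its pieces can be listed in polynomial time.

**Lemma 5.** For all $H,d$ and $\eta>0$ there is $c$ with the following property. Given $k$ and a $\Delta$-sparse $d$-decomposable formula of depth at most $H$, one can compute in polynomial time a set $Z\subseteq U$ of size at most $\Delta^cN^\eta k$. If the root has $k$ disjoint pieces, then it has $k$ disjoint pieces inside $Z$.

*Proof.* Let $b$ assign nonnegative integers, with sum $|b|$, to the nodes of height $j$. A *$b$-packing* assigns to each such node $g$ at most $b(g)$ of its pieces, so that all assigned pieces are pairwise disjoint. Two packings are *equivalent* if they assign equally many pieces to each node.

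**Claim.** There is an integer $C_j$ such that, for every $\eta$ and a suitable $c$, the following holds. Given $b$ and $X\subseteq U$, one can compute $Z\supseteq X$ with $|Z|\le\Delta^cN^\eta(|b|+|X|)$. Every $b$-packing avoiding a set $O$ is equivalent to one that avoids $O$ and has at most $C_j|O\setminus X|$ elements outside $Z$.

The lemma is the case of the root, with $b=k$ and $X=O=\emptyset$. Again we use induction on $j$.

For $j=0$, add to $X$ the supports of the leaves with $b(g)>0$. At an OR level, give each child of $g$ the value $b(g)$; the total is at most $\Delta|b|$. Split the pieces among the children, apply induction, and regroup them.

At an AND level, put $C=C_{j-1}$, $t=\lceil2/\eta\rceil$, $\lambda=\lceil2(C+1)d^2\Delta N^{\eta/2}\rceil$ and $Z_0=X$.

Given $Z_i$, greedily *reserve*, separately for each $g$, up to $\lambda b(g)$ disjoint pieces of $g$ avoiding $Z_i$. Call $g$ *rich* if this number is reached, and *poor* otherwise. Let $X_i$ be the union of $Z_i$ and all reserved pieces. Every piece of a poor node meets $X_i$.

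For nodes $g'$ of height $j-1$, put $b_i(g')=|X_i\cap S(g')|$. Obtain $Z_{i+1}$ by applying induction to $(b_i,X_i)$ with exponent $\eta/(2t)$. Since
$$|b_i|+|X_i|\le2\Delta\bigl(|Z_i|+d\lambda|b|\bigr),$$
the set $Z=Z_t$ has the required size, by the calculation in Lemma 4.

Now let a $b$-packing avoid $O$ and have $e_i$ elements outside $Z_i$. Put $o=|O\setminus X|$. We modify it in two steps.

*Step 1.* While possible, take an assigned piece of a rich node $g$ that is not contained in $X_i$, and replace it by a reserved piece of $g$ disjoint from $O$ and from the current packing. Each replacement removes an original piece having an element outside $Z_i$. So the resulting packing has at most $de_i$ elements outside $Z_i$.

If a rich node $g$ still has an assigned piece not contained in $X_i$, then all its $\lambda b(g)$ reserved pieces meet $O$ or the packing. By (S1), the values $b(g)$ of these nodes sum to at most $\Delta(o+de_i)/\lambda$. Thus the pieces assigned to rich nodes contain
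$$\rho\le d^2\Delta(o+e_i)/\lambda$$
elements outside $X_i$.

*Step 2.* Regard each piece assigned to a poor node as a piece of one of its children. These pieces are disjoint and meet $X_i$, so they form a $b_i$-packing. Apply the inductive guarantee to it, avoiding both $O$ and the pieces assigned to rich nodes.

The result is equivalent to the original packing and avoids $O$. Its number of elements outside $Z_{i+1}$ is
$$e_{i+1}\le\rho+C(o+\rho)\le(C+1)o+\frac{e_i}{2N^{\eta/2}}.$$
After $t$ rounds, integrality gives $e_t\le2(C+1)o$. Take $C_j=2(C+1)$. ∎

## 3. Sparse representations of definable relations

Fix a monadically dependent class $\mathcal C$. Dreier, Mählmann, McCarty, Pilipczuk and Toruńczyk [7, Theorem 2] proved that, in any such class, neighborhoods have $O(|X|^{1+\eta})$ distinct intersections with a nonempty set $X$, for every $\eta>0$. We use this in the following form.

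**Trace bound.** Fix $\eta>0$ and a first-order formula $\varphi(v,x)$, possibly with unary predicates. For $G\in\mathcal C$, any interpretation of the predicates, and nonempty $X\subseteq V(G)$, there are $O(|X|^{1+\eta})$ sets of the form $\{x\in X:\varphi(v,x)\}$.

Indeed, the graph joining $v\notin X$ to $x\in X$ when $\varphi(v,x)$ holds is a transduction of $G$, and transductions preserve monadic dependence. Vertices $v\in X$ contribute at most $|X|$ further sets.

Fix a rational $\delta\in(0,1)$. Let $G\in\mathcal C$ and $V\subseteq V(G)$, where $n=|V|$ exceeds a sufficiently large constant depending on $\delta$. We use three conventions.

- A quantity is **small** if it is at most $Cn^{c\delta}$, where $C$ may depend on $\delta$ but **$c$ does not**.
- A relation on $V$ is **definable** if it is defined in an expansion of $G$ by unary predicates, using a formula from a finite list that depends only on $\delta$ and the fixed data. Our algorithms compute the relations, but need not compute the predicates.
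- A **pointer relation** is a definable reflexive relation on $V$ with small out-degree.

Unions and compositions of two pointer relations are pointer relations. Every pointer relation also has the following property.

**(P)** For every $X\subseteq V$, the number of ordered pairs in $X$ with a common in-neighbor is at most $|X|$ times a small quantity.

This holds because out-neighborhoods have $O(|X|n^\delta)$ traces on $X$, and each trace is small.

The next lemma is in the spirit of Welzl's low-crossing trees [15] and the biclique decompositions of [5]. We additionally need definability and the last assertion. Write $R(u)=\{v:R(u,v)\}$.

**Lemma 6.** Given a definable relation $R$ on $V$, one can compute in polynomial time a pointer relation $\to$, a family of subsets of $V$ called *blocks*, an *anchor* $\operatorname{an}(B)\in V$ for each block $B$, and a family $\mathcal B(u)$ of blocks for each $u\in V$, such that:

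1. $R(u)=\bigcup\mathcal B(u)$;
2. each vertex anchors a small number of blocks;
3. $u\to\operatorname{an}(B)$ whenever $u\in B$ or $B\in\mathcal B(u)$.

If $R$ has no semi-ladder of order $h$, where $h$ is a constant, one can also ensure that each vertex lies in at most $h$ blocks.

*Proof.* **A tree.** Put $t=n^\delta$, $m=\lceil2/\delta\rceil$ and $V_0=V$.

Given $V_i$, start with $S_i=\emptyset$ and partition $V_i$ according to the traces $\{s\in S_i:R(s,v)\}$. For $u\in V$, the set $R(u)$ cuts each class into two parts, possibly empty. Call the smaller one the *$u$-minority*, breaking ties arbitrarily. While the minorities of some $u$ have more than $t$ elements in total, add $u$ to $S_i$ and refine the partition.

Each addition at least halves the classes of more than $t$ elements. Hence $|S_i|\le|V_i|\log_2n/t$. By the trace bound with $\eta=\delta/4$, there are at most $\max(1,|V_i|n^{-\delta/2})$ final classes. Let $V_{i+1}$ contain one representative of each class. Then $|V_m|=1$.

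Form a tree with one level-$i$ node *named* $v$ for each $v\in V_i$. Its parent is the level-$(i+1)$ node named by its representative. Let $L(Q)\subseteq V$ be the set of leaves below a node $Q$; it contains the name of $Q$. Nodes count as their own ancestors.

For $u\in V$, call $Q$ *full* if $L(Q)\subseteq R(u)$, *empty* if $L(Q)\cap R(u)=\emptyset$, and *mixed* otherwise. A mixed node without mixed children has a full child and an empty child, so its class has a nonempty $u$-minority. There are at most $mt$ such classes. Hence at most $m^2t$ nodes are mixed.

A child of a mixed node $Q$ is *exceptional for $u$* if it is mixed, or its name is in the $u$-minority, or $Q$ has at most $t^2$ children. The number of exceptional nodes is at most the small quantity $s=m^2t+mt+m^2t^3$. Moreover,
$$\text{the nonexceptional children of a mixed node are all full or all empty.}\tag{2}$$

Let $u$ point to the names of all ancestors of the leaf $u$ and of all nodes exceptional for $u$. This includes the name of every mixed node.

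**Definability.** Predicates for $V_i$ and $S_i$ define the parent maps, and hence the notions full, empty and mixed. One more predicate per level marks the nodes with at most $t^2$ children.

It remains to define minorities in a class with more than $t^2$ elements. Sample $\ell=2m+1$ elements of the class independently and uniformly. For fixed $u$, at least half lie in the $u$-minority with probability at most $2^\ell t^{-\ell/2}<1/n$. So some sample identifies the majority side for every $u$ by a vote. Such samples can be marked in all classes using $\ell$ predicates per level. Thus $\to$ is a pointer relation.

**Blocks in general.** Each node $Q$ contributes the following blocks, anchored at its name. One is $L(Q)$. For the others, number the children of $Q$ consecutively. For each of the first $\lceil s\log_2n\rceil+1$ primes and each residue modulo that prime, take the union of the sets $L(Q')$ over the children $Q'$ with that residue. Property 2 follows.

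Let $\mathcal B(u)$ consist of the blocks $B\subseteq R(u)$ with $u\to\operatorname{an}(B)$. Property 3 is immediate.

For property 1, let $v\in R(u)$. We may assume the root is mixed. Let $Q$ be the lowest mixed ancestor of $v$, and let $Q'$ be its child above $v$. Then $Q'$ is full. If $Q'$ is exceptional, then $L(Q')\in\mathcal B(u)$.

Otherwise consider the differences between the index of $Q'$ and the indices of the exceptional children. Their product is nonzero and at most $n^s$ in absolute value, so one of our primes divides none of them. By (2), the corresponding residue block containing $v$ belongs to $\mathcal B(u)$.

**Blocks without long semi-ladders.** In this case we choose the blocks differently. Call $u$ *broad at $Q$* if $Q$ is mixed for $u$ and all its nonexceptional children are full. Call a child of $Q$ *omitted* if it is not full for some $u$ broad at $Q$.

At most $hs$ children of $Q$ are omitted. To see this, repeatedly choose an omitted child $Q_j$ that is full for $u_1,\dots,u_{j-1}$, and a broad $u_j$ for which it is not full. Vertices $v_j\in L(Q_j)\setminus R(u_j)$ complete a semi-ladder, so the process stops after fewer than $h$ steps. Every omitted child is then exceptional for some $u_j$.

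Let $u$ also point to the names of the omitted children of its mixed nodes. Being omitted is a unary predicate on each level, so we still have a pointer relation.

Let $Q^\circ$ be the union of $L(Q')$ over the children $Q'$ that are not omitted. The sets $L(Q)$ and the nonempty sets $Q^\circ$ form a laminar family. Anchor each member at the name of the highest node that produces it. Let $\mathcal B(u)$ consist of the maximal members contained in $R(u)$, and keep as blocks only the members of $\bigcup_u\mathcal B(u)$.

Properties 1 and 2 are clear, as is property 3 for $u\in B$. Let $B\in\mathcal B(u)$, and let $Q$ be the highest node producing $B$. If $Q$ is the root or is mixed, then $u$ points to its name.

Otherwise $Q$ is full. By maximality of $B$ and the choice of $Q$, we have $B=L(Q)$ and the parent $P$ of $Q$ is mixed. If $Q$ were neither exceptional nor omitted, then (2) would make $u$ broad at $P$. This would give $B\subseteq P^\circ\subseteq R(u)$, so $B=P^\circ$, contradicting the choice of $Q$. Property 3 follows.

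Finally, the blocks containing a given vertex form a chain $B_1\subsetneq\dots\subsetneq B_j$. Choose $u_i$ with $B_i\in\mathcal B(u_i)$. By maximality, for $i<j$ there is $v_i\in B_{i+1}\setminus R(u_i)$. In reverse order, these pairs form a semi-ladder of order $j-1$. Hence $j\le h$. ∎

We also need a definable version of the transitive fraternal augmentations of Nešetřil and Ossona de Mendez [13].

**Lemma 7.** Let $\ell$ be a constant independent of $\delta$. Given a pointer relation $\to$, one can compute in polynomial time a pointer relation $\Rightarrow$ containing it, with the following property. Every nonempty set $X$ of at most $\ell$ vertices that is connected in the undirected graph underlying $\to$ has a *sink*: an $x\in X$ with $y\Rightarrow x$ for all $y\in X$.

*Proof.* We describe one augmentation step. Join distinct vertices when they have a common in-neighbor. By (P), every subgraph of this graph has small average degree.

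In rounds, remove all vertices whose current degree is at most $n^\delta$ times the current average. At most an $n^{-\delta}$ fraction survives each round, so there are at most $1/\delta+1$ rounds. Let each vertex point to its neighbors removed in the same or a later round. With one predicate per round, this relation is definable, and its out-degree is small. Add it, and the composition of the old relation with itself, to the old relation.

Perform $2\ell$ steps. We show that two more steps suffice for each additional vertex of $X$. Choose $y\in X$ with $X-y$ connected. Let $x$ be a sink of $X-y$ for the current relation, and let $w\in X-y$ be adjacent to $y$.

If $y\to w$, then $y$ points to $x$ after one step. Otherwise $w$ points to both $x$ and $y$, so after one step one of these points to the other. If $y$ points to $x$, then $x$ is a sink. If $x$ points to $y$, then $y$ is a sink after one further step. ∎

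## 4. The formula of an instance

We keep the conventions of Section 3.

**Lemma 8.** Let $A\subseteq V$ contain a copy. One can construct the following $\Delta$-sparse formulas in polynomial time, with $\Delta$ small and depth bounded independently of $\delta$.

**(a)** If $\mathcal C$ is $r$-semi-ladder-free: a formula over $V\cup A^*$, where $A^*=\{v^*:v\in A\}$ consists of new elements. A set $D$ satisfies it exactly when every copy in $A$ contains a vertex $v$ with $v^*\in D$ or $v\in N_G^r[D\cap V]$. Every leaf support containing $v^*$ equals $\{v^*\}$.

**(b)** Without the semi-ladder hypothesis: a $d$-decomposable formula over $A$ whose root pieces are exactly the copies in $A$.

*Proof.* (a) Apply Lemma 6 to three relations on $V$:

- adjacency in $G^p$;
- being distinct and nonadjacent in $G^p$;
- being at distance at most $r$ in $G$.

Denote the resulting families by $\mathcal B_+(u)$, $\mathcal B_-(u)$ and $\mathcal B_r(u)$. For the third relation use the last assertion of Lemma 6; the constant $h$ depends only on $\mathcal C$ and $r$. This relation is reflexive, so we can list its blocks containing $v$ as $B_1(v),\dots,B_h(v)$, with repetitions if necessary.

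Call vertices of $V$ and blocks *items*, and put $\operatorname{an}(v)=v$. Let $\to$ be the union of the three pointer relations.

**Patterns.** For $F\in\mathcal F$ on $\{1,\dots,f\}$, define a graph $\Pi_F$. It has vertices $x_1,\dots,x_f$, a vertex $y_{ij}$ adjacent to $x_i$ and $x_j$ for every $i<j$, and vertices $z_{i1},\dots,z_{ih}$ adjacent to $x_i$. It is connected even if $F$ is not.

A *realization* is a map $\rho$ from $V(\Pi_F)$ to items such that:

- $\rho(x_i)\in A$;
- $\rho(x_j)\in\rho(y_{ij})\in\mathcal B_\pm(\rho(x_i))$, with sign $+$ exactly when $ij\in E(F)$;
- $\rho(z_{il})=B_l(\rho(x_i))$.

The sets $\{\rho(x_1),\dots,\rho(x_f)\}$ are exactly the copies in $A$.

Give each pattern vertex a *kill set*, depending only on that vertex and its value:

- for $x_i$ with value $v$, it is $\{v^*\}$;
- for $z_{il}$ with value $B$, it is $\{u:B\in\mathcal B_r(u)\}$;
- for $y_{ij}$, it is empty.

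We must express that $D$ meets some kill set of every realization.

**Layouts.** Obtain $\Rightarrow$ from Lemma 7 with $\ell=\max_F|V(\Pi_F)|$. A *layout* is a rooted tree $T$ on $V(\Pi_F)$ in which every edge of $\Pi_F$ joins an ancestor and a descendant. A realization *respects* $T$ if $\operatorname{an}(\rho(a))\Rightarrow\operatorname{an}(\rho(b))$ whenever $b$ is an ancestor of $a$.

Every realization respects some layout. Indeed, the anchors of the values on any connected subgraph of $\Pi_F$ form a connected set. Choose as root a pattern vertex whose anchor is a sink, delete it, and recurse on the components.

Fix $F$ and $T$. A *state at $a$* is the restriction of a realization respecting $T$ to the path from the root to $a$. Every constraint above concerns one pattern vertex or an ancestor–descendant pair. This gives the following gluing property.

**(G)** Realizations respecting $T$ correspond exactly to choices of one state at each pattern vertex, each extending the state at its parent.

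**The formula.** For a state $s$ at $a$, let $K_s$ be a leaf whose support is the kill set of $a$ under $s$. Define
$$\Phi_s=K_s\ \vee\bigvee_{b\text{ child of }a}\ \ \bigwedge_{\substack{s'\text{ state at }b\\ s'\text{ extends }s}}\Phi_{s'}.$$
By induction, $D$ fails $\Phi_s$ exactly when there is a consistent choice of states on the subtree of $a$, starting with $s$, whose kill sets all avoid $D$. Take the conjunction of $\Phi_s$ over all $F$, all $T$, and all states at the root of $T$. By (G), it expresses the required condition.

Delete identically false nodes with their subtrees. The root survives, since $A^*$ satisfies it, and all remaining supports are nonempty. Insert one-child nodes above leaves to equalize their depths. Neither operation changes the satisfying sets. The depth and the number of children of an OR node are bounded in terms of $d$ and $h$. There are polynomially many realizations, so the construction takes polynomial time.

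**Sparsity.** Each nonroot node $g$ arises in the definition of some $\Phi_s$, with $s$ a state at $a$; inserted nodes are counted with their leaf. Put $\pi(g)=\operatorname{an}(s(a))$. All values of $s$ are anchored at $\Rightarrow$-out-neighbors of $\pi(g)$. Hence every fiber of $\pi$ is small.

Write $\bar u=u$ for $u\in V$, and $\overline{v^*}=v$. If $u\in S(g)$, then $u$ is in the kill set of a state extending $s$. So $\bar u$ reaches $\pi(g)$ in two $\Rightarrow$-steps. The small out-degree and small fibers give (S1). Applying (P) to the composition of $\Rightarrow$ with itself gives (S3). The root adds only one support per element and at most $2m$ pairs among $m$ nodes.

(b) Repeat the construction without the third relation and the vertices $z_{il}$, and identify $v^*$ with $v$. The deleted nodes are exactly those whose part of the pattern contains no $x_i$. By induction, the pieces of a surviving node are the sets of $x$-values in the consistent choices of states on its part of the pattern.

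By (G), the root pieces are therefore the copies in $A$. Any two pieces of distinct children of an OR node extend to a common realization, in which the $x$-values are distinct. So the children have disjoint supports. ∎

## 5. Proofs of Theorems 1(a) and 2

We first extend the short-path closure of [6, 10] to monadically dependent classes.

**Lemma 9.** Fix $\ell$ and $\varepsilon>0$. Given $G\in\mathcal C$ and $X\subseteq V(G)$, one can compute in polynomial time $Y\supseteq X$ of size $O(|X|^{1+\varepsilon})$ such that $G[Y]$ preserves all distances at most $\ell$ between vertices of $X$.

*Proof.* Let $V$ consist of $X$ and one shortest path for each pair in $X$ at distance at most $\ell$. Then $n=O(|X|^2)$. If $n$ is bounded, output $V$. Otherwise apply Lemma 6 to the edge relation on $V$, and Lemma 7 with parameter $2\ell+1$.

Form a digraph on the items, with an arc from $u$ to each $B\in\mathcal B(u)$ and from each block to its elements. Distances between vertices in this digraph are twice those in $G[V]$. For each $a\in X$ and each item $y$ with $a\Rightarrow\operatorname{an}(y)$, keep a shortest path from $a$ to $y$ and one from $y$ to $a$, whenever its length is at most $2\ell$. Let $Y$ be the set of vertices of $V$ on the kept paths. Then $|Y|/|X|$ is small, which gives the size bound for sufficiently small $\delta$.

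Consider a shortest directed path of length at most $2\ell$ from $a\in X$ to $b\in X$. Its anchors form a connected set. Hence it contains an item $y$ with $a\Rightarrow\operatorname{an}(y)$ and $b\Rightarrow\operatorname{an}(y)$. The kept paths through $y$ give an equally short walk. ∎

Put $\theta=\varepsilon/(1+\varepsilon)$. In both proofs below, if $A$ contains no copy, we output $Y=Z=\emptyset$.

**Proof of Theorem 1(a).** Write $\gamma=\gamma(G,A)\geq1$. Let $W$ contain one vertex $u$ for each trace $N_G^r[u]\cap A$, and put $V=A\cup W$. By the trace bound, $n=O(|A|^2)$.

If $|A|$ exceeds a suitable constant, construct the formula of Lemma 8(a). Its optimum is $\gamma$: vertices of a cover can be replaced by their representatives in $W$, and an element $v^*$ can be replaced by $v$.

Lemma 4 with $\eta=\theta/4$ returns at most $\Delta^c(2n)^\eta\gamma$ leaves. The depth of the formula is bounded independently of $\delta$, so $c$ is independent of $\delta$. We can therefore fix $\delta$ so small that this bound is at most $C|A|^\theta\gamma$.

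If $|A|>C|A|^\theta\gamma$, choose $z\in A$ such that no returned leaf has support $\{z^*\}$. Then $z^*$ is in no minimum satisfying set. We claim that $\gamma(G,A-z)=\gamma$. Otherwise, take a smaller cover of $A-z$ inside $W$ and add $z^*$. This gives a satisfying set of size at most $\gamma$ containing $z^*$, a contradiction.

Replace $A$ by $A-z$ and repeat. We end with a set $Z$ such that $\gamma(G,Z)=\gamma$ and $|Z|=O(\gamma^{1+\varepsilon})$.

Choose representatives $W$ for $Z$, so that $|W|=O(|Z|^{1+\varepsilon})$. Apply Lemma 9 to $Z\cup W$ with $\ell=\max(p,r)$. In $G[Y]$, the copies in $Z$ are unchanged. Each vertex of $W$ covers the same part of $Z$ as before, and no vertex covers more than it does in $G$. Thus $\gamma(G[Y],Z)=\gamma$. Rescaling $\varepsilon$ finishes the proof. ∎

**Proof of Theorem 2.** If $|A|$ exceeds a suitable constant, apply Lemma 8(b) with $V=A$, and then Lemma 5. Choosing $\eta$ and then $\delta$ as above, we obtain a subset of $A$ of size at most $C|A|^\theta k$. It contains $k$ disjoint copies if and only if $A$ does.

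Repeat while the set shrinks, stopping if it has bounded size or contains no copy. If copies remain, the final set $Z$ has size $O(k^{1+\varepsilon})$. Apply Lemma 9 to $Z$ with $\ell=p$, and rescale $\varepsilon$. ∎

## 6. Removing the annotation: Theorem 1(b)

Apply Theorem 1(a) with $A=V(G)$. If $|Y|$ exceeds the bound corresponding to $\gamma(G)\le k$, report $\gamma(G)>k$. If $Z=\emptyset$, output $(K_1,k+1)$. Otherwise we distinguish three cases.

### Case 1: $p\le2r+1$

We use the gadget from the proof of [1, Theorem 1.1]. For connected patterns and $p\le2r+1$, it turns any annotated graph $(G[Y],Z)$ into a graph $G'$ with $O(|Y|)$ vertices such that
$$\gamma(G[Y],Z)\le k\iff\gamma(G')\le k+1.$$
That construction and its proof use no assumption on the graph class.

### Case 2: $p\ge2r+2$ and $\mathcal F$ contains a complete graph

Let $K_q$ be the smallest complete member. We attach a pendant gadget at each $y\in Y\setminus Z$, which preserves distances within $Y$.

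If $r\ge1$, attach a path $y=y_0,\dots,y_{2r-1}$, and join a new $K_q$ completely to $y_{2r-1}$. The vertex $y_r$ covers the whole gadget, including $y$. Conversely, every solution contains a vertex of this $K_q$ or some $y_j$ with $j\ge r$, and these vertices cover nothing in $Z$. For covering $Z$, the other gadget vertices can be replaced by $y$. Hence
$$\gamma(G')=\gamma(G[Y],Z)+|Y\setminus Z|.$$

If $r=0$, attach a path $y=y_0,\dots,y_{p-1}$, and join a new $K_{q-1}$ completely to $y_{p-1}$. These $p+q-1$ vertices form a clique in $G'^p$, so at least $p$ of them must be deleted. Deleting the path leaves the $K_{q-1}$ as a separate component of the remaining power graph. It meets no copy, because the patterns are connected. Hence
$$\gamma(G')=\gamma(G[Y],Z)+p|Y\setminus Z|.$$

In both cases, shift $k$ by the indicated amount.

### Case 3: $p\ge2r+2$ and $\mathcal F$ contains no complete graph

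The formula of Lemma 8(a) for $Z$ and $V=Z\cup W$ has total size $O(\Delta|V|)$, by (S1). Add a linear-size counter testing $|D|\le k$. After rescaling $\varepsilon$, we obtain a circuit of size $O(k^{1+\varepsilon})$ that is satisfiable exactly when $\gamma(G)\le k$. (If $|V|$ is bounded, solve the instance and use a trivial circuit.)

The standard linear-size reductions through bounded-occurrence 3-SAT give an equivalent Vertex Cover instance $(\Gamma,\kappa)$, with $\kappa\le|V(\Gamma)|$ and maximum degree at most a constant $\beta$. It remains to reduce this instance to plain Covering with linearly many vertices.

For $F\in\mathcal F$, let $F^\circ$ be the complement of $F$ with its isolated vertices removed. Each $F^\circ$ has an edge. Let $\operatorname{del}(\Lambda)$ be the least number of vertices whose deletion from $\Lambda$ leaves no induced $F^\circ$.

**Step 1: from Vertex Cover to $\operatorname{del}$.** We adapt the argument of Lewis and Yannakakis [12]. Call a connected graph $J$ *bad* if some disjoint union of copies of $J$ contains an induced $F^\circ$; then $d$ copies suffice. Bad graphs exist and have at least two vertices.

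The *profile* of a rooted graph $(J,c)$ is the nonincreasing sequence of component sizes of $J-c$. The lexicographic order, with proper prefixes first, well-orders these sequences. Fix a bad rooted graph $(J,c)$ of least profile. Let $J_0$ be the vertex set of a largest component of $J-c$, and fix $c'\in J_0$.

Build $\Lambda$ from $\Gamma$ as follows. Attach a copy of $J-J_0$ at each vertex $x$, identifying $c$ with $x$. Replace each edge $xy$ by a copy of $J[J_0\cup\{c\}]$, identifying $c,c'$ with $x,y$. Then $\Lambda$ has bounded degree and $O(|V(\Gamma)|)$ vertices. Each edge of $\Gamma$ yields an induced copy of $J$. We claim that, for a constant $c_0$,
$$\operatorname{vc}(\Gamma)-c_0\le\operatorname{del}(\Lambda)\le\operatorname{vc}(\Gamma).\tag{3}$$

For the upper bound, glue the following graphs at their roots:

- $J-J_0$, rooted at $c$;
- $\beta$ copies of $J[J_0]$, rooted at $c'$;
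- $\beta$ copies of $J[J_0\cup\{c\}]-c'$, rooted at $c$.

Let $J^*$ be the component containing the root. Its profile has fewer entries equal to $|J_0|$ than that of $(J,c)$, and no larger entry. So $J^*$ is not bad. After deleting a vertex cover of $\Gamma$ from $\Lambda$, every component is an induced subgraph of $J^*$. No $F^\circ$ remains.

For the lower bound, take a deletion set in $\Lambda$. Keep its vertices in $\Gamma$, and replace each other vertex by a vertex of $\Gamma$ at which its gadget is attached. Call the result $D'$. Every edge of $\Gamma-D'$ yields an undeleted copy of $J$. So $\Gamma-D'$ has no induced matching with $d$ edges. Its degree is bounded, so it has at most a constant number $c_0$ of edges. This proves (3).

Apply the construction to $c_0+1$ disjoint copies of $\Gamma$, and put $k'=(c_0+1)\kappa$. By (3), $\operatorname{del}(\Lambda)\le k'$ if and only if $\operatorname{vc}(\Gamma)\le\kappa$. Finally, add $k'+d$ isolated vertices to $\Lambda$. This does not change $\operatorname{del}(\Lambda)$.

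**Step 2: realizing the complement as a power.** We construct $G'$ with $O(|V(\Lambda)|)$ vertices, including $V(\Lambda)$, such that:

- distinct vertices of $\Lambda$ have distance $p+1$ in $G'$ if they are adjacent in $\Lambda$, and distance $p$ otherwise;
- every other vertex is universal in $G'^p$.

If $p=2a+1$, take as *core* the complement of $\Lambda$ on new vertices $c_v$, together with one universal vertex. Join each $v$ to $c_v$ by a path of length $a$.

If $p=2a$, properly color $\Lambda$ with a bounded number of colors. Consider the independent sets $\{v\}\cup(K\setminus N_\Lambda(v))$, for vertices $v$ and color classes $K$. They cover all vertices and all nonadjacent pairs. Take these sets as the vertices of a clique, the core. Join a vertex $c_v$ to all sets containing $v$, and join $v$ to $c_v$ by a path of length $a-1$ (so $v=c_v$ if $a=1$).

The first property is immediate. For the second, all vertices are within distance $a$ of the core, and those outside $\Lambda$ are within distance $a-1$. The core has diameter at most $2$ in the odd case and at most $1$ in the even case.

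The nonuniversal vertices of any copy of $F$ in $G'^p$ lie in $\Lambda$ and induce $F^\circ$ there. Thus $\gamma(G')\le\operatorname{del}(\Lambda)$.

Conversely, since $p>2r$, a solution of size at most $k'$ covers at most $k'$ vertices of $\Lambda$. It leaves at least $d$ isolated vertices uncovered. Any uncovered induced $F^\circ$ would extend, using these isolated vertices, to an uncovered copy of $F$. So $\operatorname{del}(\Lambda)\le k'$. This completes the proof of Theorem 1. ∎

## 7. The lower bound: Theorem 3

We use bounded-cost cross-composition [3, Section 3.2]. Suppose the OR of $t$ instances of an NP-hard problem, of size at most $N$ and from one class of a polynomial equivalence relation, can be encoded in polynomial time with parameter $t^{1/q}N^{O(1)}$. Then a compression to $O(k^{q-\varepsilon})$ bits implies $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

We start from instances of Planar Independent Set with a common target $s\le N$. Duplicating instances if necessary, index them as $\Gamma_w$ for $w\in[M]^q$, where $M=\max(2,\lceil t^{1/q}\rceil)$.

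**A selector.** Take the disjoint union of the graphs $\Gamma_w$, and give their vertices color $q+1$. For each word $u\in[M]^i$ with $1\le i\le q$, add a vertex $b_u$ of color $i$. Join $b_u$ to every $b_{u'}$ with $u'$ a proper extension of $u$, and to all vertices of each $\Gamma_w$ for which $u$ is a prefix of $w$, possibly equal to $w$. Call this graph $\Sigma$. Set
$$k_1=\dots=k_q=M-1,\qquad k_{q+1}=s,\qquad k=\sum_i k_i.$$

*The graph $\Sigma$ has an independent set with exactly $k_i$ vertices of each color $i$ if and only if some $\Gamma_w$ has an independent set of size $s$.*

Indeed, such a set omits exactly one vertex $b_j$ of color $1$. All its vertices of later colors must have words beginning with $j$. It therefore omits exactly one of the vertices $b_{jj'}$. Continuing, its $s$ vertices of color $q+1$ lie in a single $\Gamma_w$.

Conversely, given a solution in $\Gamma_w$, add all $b_u$ such that $u$ differs from a prefix of $w$ exactly in its last letter.

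**The graph.** Add to $\Sigma$ exactly $k_i$ isolated *tokens* of each color $i$. Call the tokens and the vertices of $\Sigma$ *base vertices*. Construct $G_0$ as follows.

1. Replace every edge of $\Sigma$ by a path of length $r$.
2. Add a vertex $o$, joined to every base vertex by a path of length $a=\lfloor r/2\rfloor+1$. Note that $r<2a\le p$.
3. Attach two cycles of length $pL$ at each base vertex. Here $L=2i+2$ for a vertex of $\Sigma$ of color $i$, and $L=2i+3$ for a token of color $i$.

*Mark* every $p$-th vertex on each attached cycle, starting at its base vertex. Obtain $G$ by adding a vertex $o'$, joined to every unmarked vertex of $G_0$ by a path of length $\lfloor p/2\rfloor$. All new vertices are unmarked.

Since $p\geq2$, every marked vertex is at distance exactly $\lfloor p/2\rfloor+1$ from $o'$. So paths through $o'$ between marked vertices are longer than $p$. This has two consequences.

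- In $G^p$, the marked vertices induce a clique on the base vertices, with two cycles of the appropriate length $L$ attached at each.
- Two distinct marked vertices are at distance at most $r$ exactly when they are adjacent in $\Sigma$.

Let $F_i$ consist of an edge $xy$, two cycles of length $2i+2$ attached at $x$, and two cycles of length $2i+3$ attached at $y$. Put $\mathcal F=\{F_1,\dots,F_{q+1}\}$.

**Claim.** In every induced $F_i$ in $G^p$, the vertex $x$ is a vertex of $\Sigma$ of color $i$, and $y$ is a token of color $i$.

*Proof.* The unmarked vertices form a clique $K$ in $G^p$. Those within distance $\lceil p/2\rceil-1$ of $o'$ are universal in $G^p$, so they do not occur in $F_i$.

Every other unmarked vertex lies in $G_0$, and reaches marked vertices within $p$ steps only inside $G_0$. Its marked neighbors in $G^p$ are base vertices and, if it lies on an attached cycle, the two marked ends of its segment. Hence its neighborhood is covered by three cliques. The same holds for a marked nonbase vertex, whose neighbors lie in $K$ or are its two marked cycle neighbors.

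The graph $F_i$ is triangle-free, and $x,y$ have degree $5$. So both are base vertices. The copy has at most two vertices in $K$, and they are adjacent if there are two. Thus at most one of its four cycles meets $K$.

It follows that $x$ lies on an induced cycle of length $2i+2$ consisting of marked vertices, and $y$ lies on one of length $2i+3$. The only induced cycles of length at least $4$ on marked vertices are the attached ones. Their lengths identify the kind and color of their base vertex. ∎

Given an independent set meeting the quotas, pair each of its vertices with a separate token of the same color. Each pair, with its marked cycles, is a copy. These $k$ copies are at pairwise distance greater than $r$.

Conversely, by the claim, a packing of $k$ copies uses each of the $k$ tokens once. Its vertices $x$ form an independent set of $\Sigma$ meeting the quotas.

Thus $(G,k)$ encodes the OR of the instances, with $k=O(t^{1/q}+N)$.

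Finally, $\Sigma$ is $K_{q+5}$-minor-free: it arises from planar graphs by $q$ rounds of adding an apex vertex and taking disjoint unions. Subdividing edges, adding isolated vertices, and attaching pendant paths and cycles preserve this property. So $G-\{o,o'\}$ is $K_{q+5}$-minor-free, and $G$ is $K_{q+7}$-minor-free. This proves Theorem 3. ∎

## References

1. J. Ahn, J. Kim, O. Kwon. *Unified almost linear kernels for generalized covering and packing problems on nowhere dense classes.* ISAAC 2023. Theorem numbers refer to arXiv:2207.06660.
2. F. N. Abu-Khzam. *A kernelization algorithm for d-Hitting Set.* J. Comput. Syst. Sci. 76 (2010).
3. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. *Kernelization lower bounds by cross-composition.* SIAM J. Discrete Math. 28 (2014); arXiv:1206.5941.
4. É. Bonnet, E. J. Kim, A. Reinald, S. Thomassé, R. Watrigant. *Twin-width and polynomial kernels.* arXiv:2107.02882.
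5. J. Cardinal, R. McCarty, Y. Yuditsky. *Biclique decompositions from Welzl orders.* arXiv:2606.09785.
6. P. G. Drange et al. *Kernelization and sparseness: the case of Dominating Set.* STACS 2016.
7. J. Dreier, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. *Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes.* arXiv:2607.10941.
8. J. Dreier, N. Mählmann, A. E. Mouawad, S. Siebertz, A. Vigny. *Combinatorial and algorithmic aspects of monadic stability.* arXiv:2206.14509.
9. J. Dreier, N. Mählmann, M. Pilipczuk, S. Toruńczyk. *Monadically dependent graph classes have almost bounded merge-width.* arXiv:2611.06804.
10. K. Eickmeyer et al. *Neighborhood complexity and kernelization for nowhere dense classes of graphs.* ICALP 2017.
11. G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. *Progressive algorithms for domination and independence.* STACS 2019.
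12. J. M. Lewis, M. Yannakakis. *The node-deletion problem for hereditary properties is NP-complete.* J. Comput. Syst. Sci. 20 (1980).
13. J. Nešetřil, P. Ossona de Mendez. *Grad and classes with bounded expansion I. Decompositions.* European J. Combin. 29 (2008).
14. M. Pilipczuk, S. Siebertz. *Kernelization and approximation of distance-r independent sets on nowhere dense graphs.* European J. Combin. 94 (2021).
15. E. Welzl. *Partition trees for triangle counting and other range searching problems.* SoCG 1988.
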